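\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\Qalg}{\ov{\Q}}
\newcommand{\Ga}{\Gamma}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fD}{\mathfrak{D}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introtheorem}{Theorem}
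\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}{Corollary}[introtheorem]
\numberwithin{equation}{section}

\title[Finiteness for K3 surfaces of CM type]{A short proof of the finiteness theorem for K3 surfaces of CM type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Orr and Skorobogatov on K3 surfaces with complex multiplication over number fields of bounded degree. The Brauer--Siegel theorem bounds the CM field, and two Galois elements attached to split primes then bound the transcendental lattice, whatever its ring of Hodge endomorphisms. As an application, the same two elements bound the Galois invariant part of the geometric Brauer group.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Theorem~B]{OS18} Orr and Skorobogatov, extending a theorem of Shafarevich on K3 surfaces of Picard rank~20 \cite{Sha96}, obtained the following result. The purpose of this note is to give a simpler proof of it (see Theorem~\ref{main}).

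\begin{introtheorem} \label{ThmA}
Fix a positive integer $n$. The K3 surfaces of CM type that have a model over a number field of degree at most $n$ represent a finite set of isomorphism classes over $\Qalg$.
\end{introtheorem}

Shafarevich's conjecture on N\'eron--Severi lattices follows in the CM case.

\begin{introcorollary}
The geometric N\'eron--Severi lattices of these surfaces lie in finitely many isometry classes.
\end{introcorollary}

The proof in \cite{OS18} starts from Tsimerman's bound for Galois orbits \cite{Tsi18}, which depends on the averaged Colmez conjecture and the Masser--W\"ustholz isogeny estimates. It establishes finiteness for CM abelian varieties, and transfers this to K3 surfaces through the Kuga--Satake construction and an auxiliary Shimura variety that serves for all degrees of polarisation. The extension to hyperk\"ahler varieties in \cite{FLTZ} also goes through abelian varieties.

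We need none of these tools. Our main inputs are the Brauer--Siegel theorem, the global Torelli theorem, and Rizov's formula for the Galois action on the cohomology of a single CM K3 surface. That formula expresses the fact that the period map is defined over $\Q$, which is also an input of \cite{OS18}.

The closest earlier work is due to Valloni \cite{Val21,Val23}. He proved Theorem~\ref{ThmA} from essentially these inputs under the extra hypothesis that the Hodge endomorphisms of the transcendental lattice $T$ form the maximal order $\cO_E$ of the CM field $E$. He attaches an ideal of $\cO_E$ to $T^\vee/T$ and an abelian extension of $E$ to this ideal, and computes the degree of the extension. We take from him the idea of combining Rizov's formula with the Galois action on $T^\vee/T$ and with the growth of relative class numbers. Bounds of Brauer--Siegel type had been applied to Galois orbits of CM points earlier, in \cite{Tsi12,UY15}.

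The new step is Proposition~\ref{two-primes}, which removes both the hypothesis on the order and the computation of degrees. Let $p$ split completely in $E$. We find a Galois element which acts, away from $p$, as a generator of the field $E$ taken from a finite set independent of the surface. Two such primes give an integer $c=c(E,n)>0$ with
\[ c\,\cO_E\,T^\vee\subset T, \]
and only finitely many $T$ satisfy this inclusion.

The same proposition recovers the bound for geometric Brauer groups in \cite[Corollary~C.1]{OS18}, without the integral Mumford--Tate conjecture.

\begin{introtheorem} \label{ThmB}
Let $X$ be a K3 surface of CM type over a number field $k$. The order of $\Br(\ov X)^{\Gal(\Qalg/k)}$ is bounded in terms of $[k:\Q]$ alone.
\end{introtheorem}

Our argument is ineffective, because of the Brauer--Siegel theorem. We do not reprove the results of \cite{OS18} on abelian varieties or on varieties not of CM type.

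Section~\ref{sec:cm} recalls the theory of complex multiplication. We bound the CM field in Section~\ref{sec:fields} and prove Theorem~\ref{ThmA} in Section~\ref{sec:k3}. Theorem~\ref{ThmB} is deduced in Section~\ref{sec:brauer}.

\section{Complex multiplication for K3 surfaces} \label{sec:cm}

\subsection{Definitions and notation}

All number fields are subfields of $\Qalg\subset\C$. For a number field $K$ we write $\Ga_K=\Gal(\Qalg/K)$. We denote its group of finite id\`eles by $\A_{K,f}^\times$, and the fractional ideal of $s\in\A_{K,f}^\times$ by $(s)$. For a lattice $M$ and a prime $\ell$, we write $M^\vee\subset M_\Q$ for the dual lattice and $M_\ell=M\otimes\Z_\ell$.

Let $X$ be a K3 surface over a number field $k$, and let $\ov X=X\times_k\Qalg$. The lattice $H=H^2(X_\C,\Z(1))$ is unimodular of rank~22. It contains $N=\NS(\ov X)$ as a primitive non-degenerate sublattice of rank at most~20. The \textbf{transcendental lattice} is $T=N^\perp$. By comparison with \'etale cohomology, $\Ga_k$ acts on $H_\ell$ by isometries preserving $N$. Hence it acts on $T_\ell$ and $T_\ell^\vee$.

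The surface $X$ is \textbf{of CM type} if the Mumford--Tate group of $H_\Q$ is commutative. In this case the algebra $E$ of Hodge endomorphisms of $T_\Q$ is a CM field, $\dim_E T_\Q=1$, and
\[ \langle ax,y\rangle=\langle x,\bar ay\rangle \qquad (a\in E,\ x,y\in T_\Q), \]
by Zarhin \cite{Zar83}; see also \cite[Section~2]{Tae16}. In particular $[E:\Q]\leq20$. We embed $E$ in $\C$ by its action on the line $T^{1,-1}$ and call it the \textbf{CM field} of $X$. Its maximal totally real subfield is denoted by $F$.

We fix $n$ and put $m=3^{400}n$. Let $\cK_n$ be the collection of K3 surfaces of CM type over number fields of degree at most $n$.

\subsection{The Galois action}

The main theorem of complex multiplication for K3 surfaces is due to Rizov \cite[Corollary~3.9.2]{Riz10}. We use it in the form given in \cite[Section~2]{Val23}. The choice of sign in the Artin map plays no role below.

\begin{theorem}[Rizov] \label{rizov}
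Let $X$ be a K3 surface of CM type over a number field $L$ containing its CM field $E$. Suppose that $\gamma\in\Ga_L$ restricts on $L^{\mathrm{ab}}$ to the Artin symbol of $t\in\A_{L,f}^\times$, and put $s=\Nm_{L/E}(t)$. Then there is $u\in E$ with $u\bar u=1$ such that $\gamma$ acts on $T\otimes\A_{\Q,f}$ as multiplication by $us/\bar s$.
\end{theorem}

The next proposition is the only place where we use the degree of the field of definition.

\begin{proposition} \label{galois}
Let $X/k$ belong to $\cK_n$. There are a finite extension $L/k$ and a subgroup $S\subset\A_{E,f}^\times$ of index at most $m$ with the following properties.
\begin{enumerate}[(i)]
\item We have $(\gamma-1)T_\ell^\vee\subset T_\ell$ for all $\gamma\in\Ga_L$ and all primes $\ell$.
\item For each $s\in S$ there are $\gamma\in\Ga_L$ and $u\in E$ such that $\gamma$ acts on $T\otimes\A_{\Q,f}$ as $us/\bar s$, and
\[ u\bar u=1, \qquad (u)=(\bar s)(s)^{-1}. \]
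\end{enumerate}
\end{proposition}

\begin{proof}
The group $\Ga_k$ acts on $N$ through a finite group. By Minkowski's lemma this finite group injects into $\GL(N/3N)$, so its order is at most $3^{400}$. Let $k'$ be the corresponding extension of $k$ and let $L=k'E$. Then $\Ga_L$ acts trivially on $N$, and $[L:E]\leq[k':\Q]\leq m$.

Since $H$ is unimodular and $T$ is primitive, orthogonal projection maps $H$ onto $T^\vee$. Thus for $x\in T_\ell^\vee$ there is $y\in N\otimes\Q_\ell$ with $x+y\in H_\ell$. For $\gamma\in\Ga_L$ we get
\[ (\gamma-1)x=(\gamma-1)(x+y)\in (T\otimes\Q_\ell)\cap H_\ell=T_\ell, \]
which is (i).

Let $S=E^\times\Nm_{L/E}(\A_{L,f}^\times)$. By class field theory its index is at most $[L:E]$. Given $s=a\Nm_{L/E}(t)$ with $a\in E^\times$, apply Theorem~\ref{rizov} to $t$ and absorb the factor $\bar a/a$ into $u$. This gives $\gamma$ acting as $us/\bar s$, with $u\bar u=1$. The id\`ele $us/\bar s$ and its inverse preserve every $T_\ell$, so their $\ell$-components are integral over $\Z_\ell$. Hence $(us/\bar s)$ is the unit ideal, which proves (ii).
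\end{proof}

\section{Finiteness theorem for the CM fields} \label{sec:fields}

Write $h_K$, $R_K$ and $D_K$ for the class number, the regulator and the absolute value of the discriminant of a number field $K$.

\begin{theorem}[Brauer--Siegel, \cite{Bra47}] \label{brauer-siegel}
Let $\varepsilon>0$. For number fields $K$ of degree at most $20$ we have
\[ D_K^{1/2-\varepsilon}\ll h_KR_K\ll D_K^{1/2+\varepsilon}, \]
where the implied constants depend only on $\varepsilon$.
\end{theorem}

\begin{proposition} \label{fields}
The CM fields of the surfaces in $\cK_n$ form a finite set of subfields of $\C$.
\end{proposition}

\begin{proof}
Let $s\in S$ and let $u$ be as in Proposition~\ref{galois}(ii). By Hilbert's Theorem~90 we have $u=a/\bar a$ for some $a\in E^\times$. Then the ideal $(as)$ is equal to its complex conjugate. So the classes of conjugation-invariant ideals form a subgroup of index at most $m$ in the class group of $E$.

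An invariant ideal is an ideal extended from $F$ times a product of distinct primes of $E$ ramified over $F$. If there are $r$ such primes, it follows that
\[ h_E\leq 2^r m\,h_F. \]
Each of these primes lies over a prime factor of $D_E$, and at most 10 lie over any one factor. The divisor bound therefore gives $2^r\ll D_E^\varepsilon$. We also have $D_F^2\leq D_E$, by the formula for discriminants in a tower, and $R_E\leq 2^{[F:\Q]-1}R_F$, by \cite[Proposition~4.16]{Was97}. Theorem~\ref{brauer-siegel} now yields
\[ D_E^{1/2-\varepsilon}\ll h_ER_E\ll mD_E^{\varepsilon}\,h_FR_F\ll mD_E^{1/4+3\varepsilon/2}. \]
With $\varepsilon=1/20$ this reads $D_E\ll m^8$, and we conclude by Hermite's theorem.
\end{proof}

\section{Finiteness theorem for the surfaces} \label{sec:k3}

\begin{theorem} \label{main}
The surfaces $\ov X$, for $X$ in $\cK_n$, lie in finitely many isomorphism classes over $\Qalg$.
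\end{theorem}

By Proposition~\ref{fields} we may fix $E\subset\C$. Let $\cK_n(E)$ consist of the surfaces in $\cK_n$ with CM field $E$. We first construct Galois elements whose action is known up to finite ambiguity. These restrict $T$ to finitely many possibilities, and the Torelli theorem then does the same for $\ov X$.

\subsection{Galois elements attached to split primes}

The following argument is modelled on the classical way of bounding the torsion of an abelian variety by Frobenius elements at two primes, although it needs no assumption of good reduction. Elements like the $u$ below, with negative valuation at just one place, occur as Frobenius eigenvalues in \cite{Tae16}.

\begin{proposition} \label{two-primes}
There is a positive integer $c=c(E,n)$ with the following property. Let $X$ be in $\cK_n(E)$, let $L$ be as in Proposition~\ref{galois}, and let $\ell$ be a prime. Then some $\gamma\in\Ga_L$ acts on $T\otimes\Q_\ell$ as an element $u\in E$ such that
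\[ c\,\cO_E\subset(u-1)\Z[u]. \]
\end{proposition}

\begin{proof}
Independently of $X$, choose a prime $p$ that splits completely in $E$ and a prime $\fp$ of $E$ above it. Note that $\bar\fp\neq\fp$. Let $\pi$ be the id\`ele equal to $p$ at $\fp$ and to $1$ elsewhere. Then $\pi^j\in S$ for some $j$ with $1\leq j\leq m$. Applying Proposition~\ref{galois}(ii) to $\pi^j$, we obtain $\gamma\in\Ga_L$ and $u\in E$ with
\[ u\bar u=1,\qquad (u)=\bar\fp^{\,j}\fp^{-j}, \]
such that $\gamma$ acts as $u$ on $T\otimes\Q_\ell$ for every $\ell\neq p$.

The number $p^mu$ lies in $\cO_E$, and all its complex conjugates have absolute value $p^m$. Since $\cO_E$ is discrete in $E\otimes\R$, only finitely many $u$ arise as $X$ varies.

Each of them generates $E$. Indeed, the roots of the characteristic polynomial of $u$ over $\Q$ are its images under the embeddings $E\to\Q_p$, one for each prime above $p$. Exactly one of these images has negative valuation, so it is a simple root. The characteristic polynomial is a power of the minimal polynomial, so the two are equal.

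It follows that $(u-1)\Z[u]$ spans $E$ over $\Q$, and so contains a positive integer multiple of $\cO_E$. Choose a positive integer $c_p$ such that $c_p\cO_E\subset(u-1)\Z[u]$ for each of the finitely many $u$. It has the required property for all $\ell\neq p$. Repeat the construction with a second completely split prime $q\neq p$, and take $c=c_pc_q$.
\end{proof}

\begin{corollary} \label{inclusion}
For every $X$ in $\cK_n(E)$ we have $c\,\cO_ET^\vee\subset T$.
\end{corollary}

\begin{proof}
It suffices to check this at each prime $\ell$. Take $\gamma$ and $u$ as in Proposition~\ref{two-primes}. Since $\gamma$ preserves $T_\ell^\vee$, Proposition~\ref{galois}(i) gives
\[ c\,\cO_ET_\ell^\vee\subset(u-1)\Z[u]\,T_\ell^\vee=(\gamma-1)T_\ell^\vee\subset T_\ell. \qedhere \]
\end{proof}

\subsection{The transcendental lattice}

\begin{lemma} \label{lattices}
The transcendental lattices of the surfaces in $\cK_n(E)$ lie in finitely many Hodge isometry classes.
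\end{lemma}

\begin{proof}
Choose a basis vector of $T_\Q$ over $E$, so that $T\subset E$. The resulting Hodge structure on $E$ does not depend on $X$: the eigenlines in $E\otimes\C$ for the inclusion $E\subset\C$ and for its conjugate have types $(1,-1)$ and $(-1,1)$, and the others have type $(0,0)$. Define $\xi\in E^\times$ by $\langle x,1\rangle=\Tr_{E/\Q}(\xi x)$ for all $x\in E$. Then
\[ \langle x,y\rangle=\Tr_{E/\Q}(\xi x\bar y), \]
and $\xi\in F$ by symmetry. Thus the pair $(T,\xi)$ determines the Hodge isometry class. By changing the basis vector we can replace this pair by $(aT,\,\xi/(a\bar a))$ for any $a\in E^\times$.

Consider the fractional ideal $I=\cO_ET^\vee$. Corollary~\ref{inclusion} gives $\langle cI,T^\vee\rangle\subset\Z$. As $cI$ is an $\cO_E$-module, this implies $\langle cI,I\rangle\subset\Z$. Hence
\begin{equation} \label{sandwich}
cI\subset I^\vee\subset T\subset I .
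\end{equation}
Moreover $I^\vee=(\xi\bar I\fD)^{-1}$, where $\fD$ is the different of $E$.

Choose $a$ so that $I$ belongs to a fixed finite set of representatives of the ideal classes of $E$. Then \eqref{sandwich} leaves finitely many possibilities for $I^\vee$, hence for the ideal $(\xi)$, hence for $\xi$ modulo $\cO_F^\times$. A further change by $a\in\cO_F^\times$ preserves $I$ and divides $\xi$ by $a^2$. The squares have finite index in $\cO_F^\times$, so we can also bring $\xi$ into a fixed finite set. Finally, \eqref{sandwich} leaves finitely many possibilities for $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The remaining step is an argument of Bridgeland and Maciocia \cite[Proposition~5.3]{BM01}, also used in \cite{OS18}. By Proposition~\ref{fields} and Lemma~\ref{lattices} we may fix $T$, with its form and its Hodge structure.

Since $H$ is unimodular, $N$ has rank $22-\rk T$ and $\lvert\disc N\rvert=\lvert\disc T\rvert$. Integral lattices of given rank and given non-zero discriminant form finitely many isometry classes \cite[Chapter~9, Theorem~1.1]{Cas78}, so we may fix $N$ too. Now $H$ is one of the finitely many groups between $N\oplus T$ and $N^\vee\oplus T^\vee$. It inherits its form and its Hodge structure from $N\oplus T$, where $N$ has type $(0,0)$.

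By the global Torelli theorem \cite[Theorem~7.5.3]{Huy16}, complex K3 surfaces with Hodge isometric second integral cohomology are isomorphic. So finitely many isomorphism classes of surfaces $X_\C$ occur. An isomorphism over $\C$ between two varieties over $\Qalg$ is defined over a finitely generated $\Qalg$-algebra, and specialises to an isomorphism over $\Qalg$. This proves the theorem. \qed

\section{Brauer groups} \label{sec:brauer}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
By Proposition~\ref{fields} it is enough to treat $X/k$ in $\cK_n(E)$ for fixed $n$ and $E$. For each prime $\ell$, the Kummer sequence and the isomorphism $H/N\cong T^\vee$ identify the $\ell$-primary part of the torsion group $\Br(\ov X)$ with $T_\ell^\vee\otimes\Q_\ell/\Z_\ell$, compatibly with $\Ga_k$. Take $\gamma$ and $u$ as in Proposition~\ref{two-primes}. A Galois invariant element of this group is killed by $u-1$, hence by $c\in(u-1)\Z[u]$. Therefore $\Br(\ov X)^{\Ga_k}$ is contained in $\Br(\ov X)[c]$, whose order is $c^{\rk T}\leq c^{20}$.
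\end{proof}

\smallskip

\noindent\textbf{Remark.} Any proof of Theorem~\ref{ThmA} must show that class numbers grow. If $C$ is an elliptic curve with complex multiplication by the maximal order of an imaginary quadratic field $E$, then the Kummer surface of $C\times C$ has CM field $E$ and a model over a number field of degree $h_E$. So the theorem contains Heilbronn's theorem that $h_E\to\infty$.

\end{document}
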